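# The spectrum of an arbitrary algebro-geometric Jacobi operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batchenko and Gesztesy determined the spectrum of a complex Jacobi operator whose coefficients solve the stationary Toda hierarchy, assuming that the coefficients are quasi-periodic and the spectral curve is nonsingular. We remove both assumptions. If the coefficients are unbounded, the spectrum is $\mathbb C$. If they are bounded, the curve alone determines the spectrum, all isolated and embedded eigenvalues with their algebraic multiplicities, and the exact order of growth of the resolvent. It also determines whether the coefficients are quasi-periodic and whether the operator is similar to a normal operator.

## 1. Introduction

### 1.1. Setting

Let $a_n\in\mathbb C\setminus\{0\}$ and $b_n\in\mathbb C$ for $n\in\mathbb Z$, and put
$$(Lx)_n=a_nx_{n+1}+a_{n-1}x_{n-1}+b_nx_n .$$
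We call $L$ *algebro-geometric* if there are monic polynomials $F_n(z),K_n(z),R(z)$ of degrees $p,\ p+1,\ 2p+2$ such that
$$K_n+K_{n-1}=2(z-b_n)F_n,\qquad K_n^2-4a_n^2F_nF_{n+1}=R\qquad(n\in\mathbb Z).\tag{1}$$
Every solution of the $p$th stationary Toda equation satisfies (1), with $F_n=F_p(\cdot,n)$ and $K_n=-G_{p+1}(\cdot,n)$ in the notation of [BG, §2] and [GHT, §2]. The spectral curve is $y^2=R(z)$. It is called nonsingular if $R$ has only simple zeros.

If $R$ and all $F_n$ vanish at a point $\lambda$, then so do all $K_n$, and we may divide $F_n,K_n$ by $z-\lambda$ and $R$ by $(z-\lambda)^2$. So we assume throughout, without loss of generality, that
$$\text{for each zero $\lambda$ of $R$ there is an $n$ with }F_n(\lambda)\neq0.\tag{2}$$
This is automatic for nonsingular curves.

### 1.2. Previous results

Batchenko and Gesztesy [BG, Theorem 1.1] assume that $a,b$ are quasi-periodic and that the curve is nonsingular. They prove that $L$ has no eigenvalues and no residual spectrum in $\ell^2(\mathbb Z)$. They also prove that the spectrum is the set of $\lambda$ admitting a nonzero bounded solution, and that it is a finite union of analytic arcs with connected complement, described through the mean value of the Green's function.

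To my knowledge this is still the most general result for complex, non-periodic solutions of the hierarchy. Gesztesy, Holden and Teschl [GHT] construct complex solutions for almost all initial divisors on a nonsingular curve, and point out that these are generally not quasi-periodic.

Several special classes are understood by other methods. Floquet theory covers periodic complex coefficients; see Naĭman [N], Papanicolaou [P], and Lu and You [LY]. Real solitons on finite-gap backgrounds are classical [T]. Explicit continuous models with degenerate curves and spectral singularities appear in [CP]. For periodic Schrödinger operators, Gesztesy and Tkachenko [GT] characterized the spectral operators of scalar type. Part (E) below is a counterpart of their result that needs no periodicity.

### 1.3. New results

Write $R=Q^2R_0$ with $Q,R_0$ monic and $R_0$ squarefree. We will see that $R$ is not a square, so $\deg R_0=2g+2\ge2$. Let $X$ be the compact Riemann surface of $w^2=R_0(z)$, and put $y=Qw$. Let $P\mapsto P^*$ be the sheet exchange, and write $f^*(P)=f(P^*)$. Let $\infty_\pm$ be the points where $w\sim\pm z^{g+1}$, and put $X^\circ=X\setminus\{\infty_\pm\}$.

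There is a unique meromorphic differential $\omega$ on $X$ with purely imaginary periods whose only poles are simple poles at $\infty_\pm$ with residues $\mp1$ (see [FK]). By uniqueness it is odd under $*$. Hence
$$\omega=\frac{T(z)\,dz}{w},\qquad T\text{ monic of degree }g .$$
Fix a ramification point $E$ and put $u(P)=\operatorname{Re}\int_E^P\omega$. Then $u$ is harmonic on $X^\circ$, $u^*=-u$, and $u=\pm\log|z|+O(1)$ at $\infty_\pm$. Define
$$\gamma(z)=|u(P)|\quad(P\text{ over }z),\qquad \Sigma=\{z\in\mathbb C:\gamma(z)=0\}.$$
These objects are classical in Padé approximation, where $\Sigma$ is the set of minimal capacity of Nuttall–Singh and Stahl [NS, S].

To each $\lambda\in\mathbb C$ we attach two integers:
$$r=r(\lambda)=\operatorname{ord}_\lambda R,\qquad 
d=d(\lambda)=\begin{cases}2\operatorname{ord}_\lambda T+2-\operatorname{ord}_\lambda R_0,&\lambda\in\Sigma,\\0,&\lambda\notin\Sigma.\end{cases}$$
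By Lemma 4 below, $\Sigma$ is a finite union of analytic arcs, and **$d(\lambda)$ is the number of arcs issuing from $\lambda$**. For $\lambda\in\Sigma$, let $s=s(\lambda)\ge0$ be the integer determined by
$$(2s-1)d<r\le(2s+1)d .$$
We write $A\asymp B$ if $A/B$ lies between two positive constants.

**Theorem 1.** *Let $L$ be algebro-geometric. If $a$ or $b$ is unbounded, then every closed operator in $\ell^2(\mathbb Z)$ that acts as $L$ on its domain has spectrum $\mathbb C$.*

**Theorem 2.** *Let $L$ be algebro-geometric with $a,b$ bounded, and let $H$ be the operator it defines on $\ell^2(\mathbb Z)$.*

**(A) Spectrum.** *We have*
$$\sigma(H)=\Sigma\cup\{R=0\}=\{\lambda: Lx=\lambda x\text{ has a nonzero bounded solution}\}.$$
*The essential spectrum is $\Sigma$, the residual spectrum is empty, and the resolvent set is connected. The mean value of $F_n$ over $n$ exists and equals $QT$.*

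**(B) Eigenvalues.** *A point $\lambda$ is an eigenvalue if and only if $r(\lambda)>d(\lambda)$. Its eigenspace is then spanned by one vector $v$. Let $M=\dim\bigcup_k\ker(H-\lambda)^k$. If $\lambda\notin\Sigma$, then $v$ decays exponentially and $M=r/2$. If $\lambda\in\Sigma$, then*
$$|v_n|+|v_{n+1}|\asymp|n|^{-s}\quad(n\ne0),\qquad 
M=\begin{cases}sd/2,&s\text{ even},\\(r-sd)/2,&s\text{ odd}.\end{cases}$$

**(C) Resolvent.** *For every $\lambda\in\Sigma$ and all $z\notin\Sigma$ near $\lambda$,*
$$\|(z-H)^{-1}\|\asymp\frac1{|z-\lambda|^{r/2}}+\frac1{|z-\lambda|^{|r-2sd|/2}\,\gamma(z)} .$$
*Near a point $\lambda\notin\Sigma$, we have $\|(z-H)^{-1}\|\asymp|z-\lambda|^{-r/2}$.*

**(D) Quasi-periodicity.** *The following are equivalent: $(a_n^2,b_n)$ is quasi-periodic; $(a_n^2,b_n)$ is almost periodic; $H$ has no eigenvalues; $r\le d$ everywhere.*

**(E) Similarity.** *The following are equivalent:*

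1. *$H$ is similar to a normal operator;*
2. *$\|(z-H)^{-1}\|\le C/\operatorname{dist}(z,\sigma(H))$ for some $C$ and all $z\notin\sigma(H)$;*
3. *$r+d\le2$ everywhere.*

*In that case $H$ is similar to multiplication by $z$ on $L^2(\Sigma,|dz|;\mathbb C^2)\oplus\ell^2(\sigma_p(H))$.*

Here a sequence is quasi-periodic if it has the form $\Phi(\alpha^n)$, where $\alpha$ lies in a finite product of unit circles and $\Phi$ is continuous on that torus. Part (D) concerns $a_n^2$ because (1) leaves the signs of the $a_n$ arbitrary.

**The nonsingular case.** Here $Q=1$ and $r\le d$ everywhere. By (A), the points $\tilde\lambda_j$ of [BG] are the zeros of $T$. So (A), (B) and Lemma 4 recover [BG, Theorem 1.1], apart from its item (iii), which is the numerical range bound valid for every bounded Jacobi operator. Even in this case we obtain more:

- Boundedness implies quasi-periodicity of $(a^2,b)$, and without boundedness the spectrum is $\mathbb C$.
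- Near $\Sigma$ one has $\|(z-H)^{-1}\|\asymp|R(z)|^{-1/2}\gamma(z)^{-1}$.
- $H$ is similar to a normal operator exactly when its spectrum consists of $p+1$ disjoint arcs.

The proofs use no theta functions. They rest on a potential-theoretic estimate (Lemma 5) and a local factorization (Lemma 7). We do not address which polynomials $R$ admit bounded solutions.

Below, $C$ and $c$ denote positive constants independent of the lattice indices. We write $W_n(f,h)=a_n(f_nh_{n+1}-f_{n+1}h_n)$. This Wronskian is independent of $n$ when $f,h$ solve the same equation $Lx=zx$.

## 2. The Baker–Akhiezer kernel and the set $\Sigma$

Let $y$ be a square root of $R$. For each $m$, let $\Psi_{m,\cdot}$ be the solution of $Lx=zx$ with
$$\Psi_{m,m}=F_m,\qquad \Psi_{m,m+1}=\frac{K_m-y}{2a_m}.$$
The recursion gives $\Psi_{m,n}=A_{m,n}(z)+yB_{m,n}(z)$ with polynomials $A_{m,n},B_{m,n}$. A star denotes replacing $y$ by $-y$. The next lemma restates the standard formalism of [BG, §2].

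**Lemma 3.** *The polynomial $R$ is not a square. The functions $\Psi_{m,n}$ are holomorphic on $X^\circ$ and satisfy*
$$\Psi_{n,m}=\Psi_{m,n}^*,\qquad \Psi_{m,n}\Psi_{k,l}=\Psi_{m,l}\Psi_{k,n},\qquad \Psi_{m,n}\Psi_{m,n}^*=F_mF_n .\tag{3}$$
*For $n\ge m$,*
$$\Psi_{m,n}\sim(a_m\cdots a_{n-1})^{\pm1}z^{p\mp(n-m)}\quad\text{at }\infty_\pm.\tag{4}$$

*Proof.* Work first with large $z$ and a branch $y\sim\pm z^{p+1}$. Put
$$\phi_n=\frac{K_n-y}{2a_nF_n}=\frac{2a_nF_{n+1}}{K_n+y}.\tag{5}$$
By (1), $a_n\phi_n+a_{n-1}/\phi_{n-1}=z-b_n$ and $\phi_n\phi_n^*=F_{n+1}/F_n$. Define $\psi$ by $\psi_0=1$ and $\psi_{n+1}=\phi_n\psi_n$. Then $L\psi=z\psi$ and $\psi_n\psi_n^*=F_n/F_0$. Comparing initial values gives
$$\Psi_{m,n}=F_m\psi_n/\psi_m=F_0\,\psi_m^*\psi_n.\tag{6}$$
This yields (3). It also yields (4), since $\phi_n\sim(a_n/z)^{\pm1}$.

If $R$ were a square, then for the branch $y\sim z^{p+1}$ the function $\Psi_{0,p+1}$ would be a polynomial asymptotic to $a_0\cdots a_p/z$. This is impossible. The identities extend to $X$ by analytic continuation. ∎

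The second equation in (1) shows that the coefficient of $z^p$ in $K_n$ does not depend on $n$. The first equation then gives
$$b_n=(\text{coefficient of }z^{p-1}\text{ in }F_n)+\text{const}.\tag{7}$$

**A local parameter.** Given $\lambda\in\Sigma$, put $z=\lambda+t^2$ and choose a holomorphic square root $w(t)$ of $R_0(\lambda+t^2)$ for small $t$. This defines a holomorphic map $t\mapsto P(t)\in X$. Put
$$\Omega(t)=\int_0^t\frac{2\tau\,T(\lambda+\tau^2)}{w(\tau)}\,d\tau .$$
Then
$$u(P(t))=\operatorname{Re}\Omega(t),\qquad \operatorname{ord}_{t=0}\Omega=d\ge1,\qquad \operatorname{ord}_{t=0}y=r.\tag{8}$$

**Lemma 4.** *The set $\Sigma$ is compact, contains the zeros of $R_0$, and has connected complement. The function $z$ maps $X_+=\{u>0\}\cup\{\infty_+\}$ conformally onto $\widehat{\mathbb C}\setminus\Sigma$. Near $\lambda\in\Sigma$, the set $\Sigma$ consists of $d(\lambda)$ analytic arcs issuing from $\lambda$ at equal angles. Moreover, $r\equiv d\pmod 2$ everywhere.*

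*Proof.* Compactness holds because $\gamma$ is continuous and tends to $\infty$. Since $u^*=-u$, the function $u$ vanishes at the ramification points, and exactly one point over each $z\notin\Sigma$ lies in $X_+$. By the maximum principle, every component of $X_+$ contains $\infty_+$. So $X_+$ is connected, and hence so is $\mathbb C\setminus\Sigma$.

The function $\Omega(t)$ is even or odd. Thus $\Omega^2$ is holomorphic in $z$, with a zero of order $d$ at $\lambda$. In a suitable local coordinate $\zeta$ we have $\Omega^2=\zeta^d$, and $\Sigma$ is given locally by $\zeta^d\in(-\infty,0]$.

Finally, both $r$ and $d$ are congruent to $\operatorname{ord}_\lambda R_0$ modulo 2. ∎

For $z\notin\Sigma$ with $R(z)\neq0$, let $P\in X_+$ lie over $z$, and define a symmetric matrix $G(z)$ by
$$G_{m,n}(z)=G_{n,m}(z)=\frac{\Psi_{m,n}(P)}{y(P)}\qquad(m\le n).$$
Then
$$(z-L)G_{m,\cdot}=\delta_m.\tag{9}$$
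At $n\ne m$ this follows from the definition of $\Psi$ and (3). At $n=m$ it is the identity $(z-b_m)F_m-\frac12(K_m-y)-\frac12(K_{m-1}-y)=y$.

## 3. The basic estimate and the proof of Theorem 1

Let $\|F_n\|\ge1$ be the sum of the moduli of the coefficients of $F_n$, and put $\langle z\rangle=(1+|z|^2)^{1/2}$.

**Lemma 5.** *There is a constant $C$, depending only on $R$, such that for all $m,n\in\mathbb Z$ and $P\in X^\circ$,*
$$|\Psi_{m,n}(P)|\le C\,\|F_m\|^{1/2}\|F_n\|^{1/2}\langle z\rangle^p\,e^{-(n-m)u(P)} .$$

*Proof.* Fix a smooth $*$-invariant conformal metric on $X$ with area form $dA$ of total mass 1. Its Laplacian has a Green function $\mathcal G\ge0$ with $\sup_P\int\mathcal G(P,\cdot)\,dA<\infty$ and
$$f(P)=\int f\,dA-\int\mathcal G(P,\cdot)\,\Delta f\,dA$$
for smooth $f$ [A, Theorem 4.13]. Hence
$$\Delta f\ge-C_0\quad\Longrightarrow\quad \sup f\le\int f\,dA+C_1,\tag{10}$$
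where $C_1$ depends only on $C_0$ and the metric.

Now take
$$f=\log|\Psi_{m,n}|+(n-m)u-p\log\langle z\rangle .$$
By (3) and (4), the logarithmic singularities at $\infty_\pm$ cancel. So $e^{2f}$ is smooth on $X$, and $f$ is smooth away from the finitely many zeros of $\Psi_{m,n}$ in $X^\circ$. Away from those zeros,
$$\Delta f=-p\,\Delta\log\langle z\rangle\ge-C_0$$
with $C_0$ independent of $m,n$, because $\Delta\log\langle z\rangle$ extends smoothly to $X$.

The smooth functions $f_\varepsilon=\frac12\log(e^{2f}+\varepsilon)$ also satisfy $\Delta f_\varepsilon\ge-C_0$, since $x\mapsto\frac12\log(e^{2x}+\varepsilon)$ is convex with slope in $(0,1)$. Letting $\varepsilon\downarrow0$ shows that the conclusion of (10) holds for $f$. Finally, by (3),
$$2\int f\,dA=\int(f+f^*)\,dA=\int\log\frac{|F_mF_n|}{\langle z\rangle^{2p}}\,dA\le\log\big(\|F_m\|\,\|F_n\|\big).\qquad∎$$

Theorem 1 is contained in the following proposition.

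**Proposition 6.** *Suppose some closed operator $H$ in $\ell^2(\mathbb Z)$ acting as $L$ has nonempty resolvent set. Then $\sup_n\|F_n\|<\infty$, and the sequences $a$, $1/a$ and $b$ are bounded.*

*Proof.* Choose sequences of indices tending to $+\infty$ and to $-\infty$ along which $F_n/\|F_n\|$ converges, to nonzero polynomials $F^+$ and $F^-$ respectively. The resolvent set is open and $\Sigma$ is nowhere dense. So the resolvent set contains infinitely many $z\notin\Sigma$ at which $RF_0F^+F^-\ne0$.

Fix such a $z$, let $P\in X_+$ lie over it, and put
$$f_n=\Psi_{0,n}(P),\qquad h_n=\Psi_{n,0}(P).$$
These solutions satisfy $W(f,h)=F_0y\ne0$ and $f_nh_n=F_0F_n$. By Lemma 5, $|f_n|\le C\|F_n\|^{1/2}e^{-n\gamma(z)}$. Along the first sequence of indices we eventually have $|F_n(z)|\ge c\|F_n\|$, and therefore
$$|h_n|\ge c\,\|F_n\|^{1/2}e^{n\gamma(z)} .$$
Since $\|F_n\|\ge1$, every solution bounded at $+\infty$ is a multiple of $f$. In the same way, every solution bounded at $-\infty$ is a multiple of $h$.

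Thus $(z-H)^{-1}\delta_m$ is a multiple of $f$ on $[m,\infty)$ and a multiple of $h$ on $(-\infty,m]$. The same holds for $G_{m,\cdot}$, since $\Psi_{m,n}=h_mf_n/F_0$. By (9), their difference solves $Lx=zx$ on $\mathbb Z$. It is a multiple of both $f$ and $h$, so it vanishes. Consequently
$$|F_m(z)|=|y\,G_{m,m}|\le|R(z)|^{1/2}\|(z-H)^{-1}\|\qquad\text{for all }m.$$

Interpolation at $p+1$ such points gives $\sup\|F_m\|<\infty$. Then $b$ is bounded by (7). Applying Lemma 5 to $\Psi_{n,n+1}$, letting $P\to\infty_\pm$ and using (4), we get $|a_n|^{\pm1}\le C$. ∎

**From now on $a$ and $b$ are bounded.** Proposition 6 applies to the bounded operator $H$. So $1/a$ and the coefficients of $F_n$ and $K_n$ are bounded, and
$$|\Psi_{m,n}(P)|\le C\langle z\rangle^pe^{-(n-m)u(P)}\qquad(m,n\in\mathbb Z,\ P\in X^\circ).\tag{11}$$
We will also use the following observation.

**(W)** If $v\neq 0$ is a bounded solution of $Lv=\lambda v$, then every $\ell^2$ solution is a multiple of $v$. Indeed, their Wronskian is constant and tends to zero.

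## 4. Points outside $\Sigma$

**Regular points.** Let $z\notin\Sigma$ and $R(z)\ne0$. By (11),
$$|G_{m,n}(z)|\le C\langle z\rangle^p|R(z)|^{-1/2}e^{-|n-m|\gamma(z)}.\tag{12}$$
So $G(z)$ is bounded on $\ell^2$ and on $\ell^\infty$. By (9) and symmetry, it is a two-sided inverse of $z-L$ on both spaces. Hence $G(z)=(z-H)^{-1}$, and $Lx=zx$ has no nonzero bounded solution.

**Zeros of $R$.** Let $R(\lambda)=0$. Using (2), choose $i$ with $F_i(\lambda)\ne0$. Since $y=0$ over $\lambda$, (3) shows that at every point over $\lambda$,
$$\Psi_{m,n}=v_mv_n,\qquad\text{where } v_n=A_{i,n}(\lambda)/F_i(\lambda)^{1/2}.\tag{13}$$
Here $v\ne0$ and $Lv=\lambda v$.

Suppose also that $\lambda\notin\Sigma$. Applying (11) at both points over $\lambda$ gives $|v_n|\le Ce^{-|n|\gamma(\lambda)}$. So $\lambda$ is an eigenvalue, and it is geometrically simple by (W). From (12) and $G_{i,i}=F_i/y$ we get $\|G(z)\|\asymp|z-\lambda|^{-r/2}$ near $\lambda$.

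The resolvent therefore has a pole of order exactly $r/2$. So $H-\lambda$ is nilpotent of index $r/2$ on the range of the Riesz projection. Its kernel is one-dimensional, hence that range has dimension $r/2$. This proves (B) and (C) outside $\Sigma$.

**Mean values.** Fix $z\notin\Sigma$ with $F_0(z)\ne0$, and let $P\in X_+$ lie over it. Put $f_n=\Psi_{0,n}$ and $h_n=\Psi_{n,0}$ near $P$, and let a prime denote $d/dz$. From $(L-z)f'=f$ we obtain
$$W_n(h,f')-W_{n-1}(h,f')=h_nf_n=F_0F_n .$$
By (11), the functions $f_n\exp(n\int_E\omega)$ are uniformly bounded near $P$. Cauchy's estimate gives $f_n'=-n(T/w)f_n+O(e^{-n\gamma})$ at $P$. Since $h_n=O(e^{n\gamma})$ and $W(h,f)=-F_0y$, it follows that $W_n(h,f')=nF_0QT+O(1)$. Therefore
$$\sum_{k=m+1}^nF_k(z)=(n-m)\,Q(z)T(z)+O(1)$$
uniformly in $m<n$. By interpolation this holds for every $z$. So the mean value of $F_n$ is $QT$.

## 5. Points of $\Sigma$

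Fix $\lambda\in\Sigma$, with its integers $r,d,s$. In this section, functions on $X$ are evaluated at $P(t)$, where $t$ lies in a small closed disc centered at $0$. We choose the disc so that $|\Omega|\le1$ on it, and so that $\Omega$ and $y$ have no zeros on it except possibly at $0$.

### 5.1. A local factorization

Choose $i,j$ with $\Psi_{i,j}\ne0$ at $t=0$. If $r>0$, take $i=j$ as in (13). If $r=0$, one of $\Psi_{0,1},\Psi_{1,0}$ will do, because
$$\Psi_{n+1,n}-\Psi_{n,n+1}=y/a_n.\tag{14}$$
After shrinking the disc, define solutions of $Lx=zx$ by
$$f_n=\Psi_{i,n}/\Psi_{i,j}^{1/2},\qquad h_n=\Psi_{n,j}/\Psi_{i,j}^{1/2}.$$
By (3), $\Psi_{m,n}=h_mf_n$. Also $f_n\equiv h_n\pmod{t^r}$. This is vacuous if $r=0$, and otherwise follows from $\Psi_{i,n}-\Psi_{n,i}=2yB_{i,n}$. Put
$$Y_n(t)=\begin{pmatrix}e^{n\Omega}f_n&e^{n\Omega}f_{n+1}\\ e^{-n\Omega}h_n&e^{-n\Omega}h_{n+1}\end{pmatrix}.$$
By (8) and (11), the $Y_n$ are uniformly bounded. By (14), $\det Y_n=y/a_n$.

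We compare $Y_n$ with an explicit matrix built from the reverse Bessel polynomials [G], which give the diagonal Padé approximants of the exponential function:
$$\theta_k(x)=\sum_{l=0}^k\frac{(2k-l)!}{2^{k-l}(k-l)!\,l!}\,x^l,\qquad \chi_k(x)=e^{-x}\theta_k(x)=\sum_{l\ge0}c_{k,l}x^l .$$
The polynomial $\theta_k$ is monic of degree $k$, has $\theta_k(0)\neq0$, and satisfies $x\theta_k''-2(x+k)\theta_k'+2k\theta_k=0$. Hence $x\chi_k''-2k\chi_k'-x\chi_k=0$. In terms of coefficients, $l(l-2k-1)c_{k,l}=c_{k,l-2}$ for $l\ge1$, with $c_{k,-1}=0$. Therefore
$$c_{k,l}\ne0\ \text{ for even }l,\qquad c_{k,l}=0\ \text{ for odd }l<2k+1.\tag{15}$$
For $k\ge1$ it follows that
$$\theta_k(x)\theta_{k-1}(-x)-\theta_k(-x)\theta_{k-1}(x)=2(-1)^{k-1}x^{2k-1}.\tag{16}$$
Indeed, the left side is a polynomial with this leading term. It is unchanged when $\theta$ is replaced by $\chi$, so it is divisible by $x^{2k-1}$ by (15).

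For $n\neq0$, define $Z_n(t)$ as follows. If $s=0$, put
$$Z_n=\begin{pmatrix}1&0\\1&t^r\end{pmatrix}.$$
If $s\ge1$, put $q=r-(2s-1)d$, so that $0<q\le2d$, and
$$Z_n=\begin{pmatrix}n^{-s}\theta_s(n\Omega)&t^qn^{1-s}\theta_{s-1}(n\Omega)\\ n^{-s}\theta_s(-n\Omega)&t^qn^{1-s}\theta_{s-1}(-n\Omega)\end{pmatrix}.$$

**Lemma 7.** *For $n\ne0$ we have $Y_n=Z_nV_n$, where $V_n$ and $V_n^{-1}$ are holomorphic on the disc and bounded uniformly in $n$ and $t$.*

*Proof.* Call a holomorphic column $(A,B)^{\mathsf T}$ *admissible* if $e^{-n\Omega}A\equiv e^{n\Omega}B\pmod{t^r}$. The determinant of two admissible columns is divisible by $t^r$.

The columns of $Y_n$ are admissible, and so are those of $Z_n$. For $s=0$ this holds because $r\le d$. For $s\ge1$, (15) shows that $\chi_k(n\Omega)-\chi_k(-n\Omega)$ is divisible by $t^{(2k+1)d}$. It remains to note that $(2s+1)d\ge r$ and $q+(2s-1)d=r$.

The matrices $Z_n$ are uniformly bounded. Their determinant is $t^r$ if $s=0$, and $\pm2t^q\Omega^{2s-1}$ if $s\geq1$, by (16). Thus $|\det Z_n|\asymp|t|^r\asymp|\det Y_n|$ uniformly.

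By Cramer's rule, $Z_n^{-1}Y_n$ and $Y_n^{-1}Z_n$ are holomorphic on the disc. They are uniformly bounded on its boundary, and hence inside. ∎

### 5.2. Embedded eigenvalues

Put $v=f|_{t=0}$, which agrees with (13) when $r>0$. The first row of Lemma 7 at $t=0$ gives
$$|v_n|+|v_{n+1}|\asymp|n|^{-s}\qquad(n\ne0).$$
So $v$ is a nonzero bounded solution. By (W), $\lambda$ is an eigenvalue exactly when $s\ge1$, that is, when $r>d$. The eigenspace is then $\mathbb Cv$.

Assume $s\ge1$. Let $M$ be the integer $sd/2$ for even $s$, and $(r-sd)/2$ for odd $s$. Then $0<2M<r$. We show that $M$ is the algebraic multiplicity.

The solution $\frac12(f_n+h_n)=A_{i,n}(z)/F_i(z)^{1/2}$ is holomorphic in $z$ near $\lambda$. Write it as $\sum_kv_n^{(k)}(z-\lambda)^k$. Then $v^{(0)}=v$ and $(L-\lambda)v^{(k)}=v^{(k-1)}$ for $k\ge1$. For $k\le M$, the number $v_n^{(k)}$ is the coefficient of $t^{2k}$ in $f_n$, because $f_n\equiv h_n\pmod {t^r}$. By Lemma 7,
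$$(f_n,f_{n+1})=\xi_nV_n,\qquad \xi_n=\big(n^{-s}\chi_s(n\Omega),\ t^qn^{1-s}\chi_{s-1}(n\Omega)\big).$$
Let $\xi_n^{[l]}$ be the coefficient of $t^l$ in $\xi_n$.

In the expansion $n^{-k}\chi_k(n\Omega)=\sum_lc_{k,l}n^{l-k}\Omega^l$, the terms with $l<k$ are $O(1/|n|)$. By (15), the remaining terms begin with the nonzero term $c_{k,k}\Omega^k$ if $k$ is even, and are divisible by $\Omega^{k+1}$ if $k$ is odd. After discarding the $O(1/|n|)$ terms, the components of $\xi_n$ therefore have the following orders in $t$.

- If $s$ is even, the first has order exactly $sd=2M$, with leading coefficient independent of $n$. The second has order at least $q+sd>2M$.
- If $s$ is odd, the second has order exactly $q+(s-1)d=2M$, with leading coefficient independent of $n$. The first has order at least $(s+1)d\ge2M$.

In both cases $\xi_n^{[l]}=O(1/|n|)$ for $l<2M$. Also $\|\xi_n^{[2M]}\|\ge c$ for large $|n|$, and the second component of $\xi_n^{[2M]}$ is bounded. Each Taylor coefficient of $V_n$ is bounded in $n$. Hence $v^{(k)}\in\ell^2$ for $k<M$, while
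$$\big(v_n^{(M)},v_{n+1}^{(M)}\big)=\xi_n^{[2M]}V_n(0)+O(1/|n|).$$
In particular $v^{(M)}\notin\ell^2$. Since $\xi_n^{[0]}=(\theta_s(0)n^{-s},0)$, we also obtain
$$W_n(v,v^{(M)})=a_n\det\begin{pmatrix}\xi_n^{[0]}\\ \xi_n^{[2M]}\end{pmatrix}\det V_n(0)+O(|n|^{-s-1})\longrightarrow0.\tag{17}$$

Because $\ker(H-\lambda)$ is one-dimensional, $v^{(0)},\dots,v^{(M-1)}$ form a basis of $\ker(H-\lambda)^M$. If $\ker(H-\lambda)^{M+1}$ were larger, there would be $x\in\ell^2$ with $(L-\lambda)x=v^{(M-1)}$. Then $v^{(M)}-x$ would solve the homogeneous equation, and by (17) its Wronskian with $v$ would vanish. This would force $v^{(M)}\in x+\mathbb Cv\subset\ell^2$, a contradiction. The proof of (B) is complete.

### 5.3. The resolvent

Put $\nu=\min(sd,\,r-sd)$, so that $r-2\nu=|r-2sd|$. If $s\geq1$, the rows of $Z_n$ are
$$\big((\pm\Omega)^s,\ t^q(\pm\Omega)^{s-1}\big)+O(1/|n|),$$
and the main term has norm $\asymp|t|^\nu$. If $s=0$, then $\nu=0$ and both rows have norm $\asymp1$. So Lemma 7 gives two facts, with constants independent of $t$ and $n$.

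- (a) Each row of $Y_n(t)$ has norm at most $C(|t|^\nu+\varepsilon_n)$, where $\varepsilon_n=(1+|n|)^{-1}$.
- (b) For $t\neq0$ and $n\ge n_0(t)$, each row has norm at least $c|t|^\nu$.

Let $z=\lambda+t^2\notin\Sigma$ and $\gamma=\gamma(z)\le 1$. If $\operatorname{Re}\Omega(t)>0$, then $G_{m,n}=h_mf_n/y$ for $m\le n$. Otherwise $G_{m,n}=-f_mh_n/y$, and the argument below applies with $f$ and $h$ exchanged. So assume $\operatorname{Re}\Omega(t)=\gamma$.

*Upper bound.* By (a),
$$|G_{m,n}|\le C|t|^{-r}(|t|^\nu+\varepsilon_m)(|t|^\nu+\varepsilon_n)e^{-|n-m|\gamma}.$$
The matrix $e^{-|n-m|\gamma}$ has norm at most $C/\gamma$. The matrices $\varepsilon_ne^{-|n-m|\gamma}$ and $\varepsilon_m\varepsilon_n$ have Hilbert–Schmidt norms at most $C\gamma^{-1/2}$ and $C$. Hence
$$\|G(z)\|\le C|t|^{-r}\big(1+|t|^{2\nu}/\gamma\big).$$

*Lower bound.* First, $\|G(z)\|\ge c|t|^{-r}$. For $r>0$ this follows from $|G_{i,i}|=|F_i/y|$, and for $r=0$ from $\|G(z)\|\ge\|z-H\|^{-1}$.

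Next, the submatrix of $G(z)$ with $m<N\le n$ has rank one, and its norm is
$$|y|^{-1}\Big(\sum_{m<N}|h_m|^2\Big)^{1/2}\Big(\sum_{n\ge N}|f_n|^2\Big)^{1/2}.$$
By (b), for large $N$ the two sums are at least $c|t|^{2\nu}e^{2N\gamma}/\gamma$ and $c|t|^{2\nu}e^{-2N\gamma}/\gamma$. Thus $\|G(z)\|\ge c|t|^{2\nu-r}/\gamma$. Since $|t|=|z-\lambda|^{1/2}$, this proves (C).

### 5.4. Completion of the proof of (A)

By (C), the resolvent is unbounded near every point of $\Sigma$. Together with §4 this gives $\sigma(H)=\Sigma\cup\{R=0\}$. The description by bounded solutions follows from §4 and §5.2. The resolvent set is connected by Lemma 4.

The residual spectrum is empty because complex conjugation maps $\ker(H^*-\bar\lambda)$ onto $\ker(H-\lambda)$.

At a non-isolated boundary point $\lambda$ of the spectrum, $H-\lambda$ is not semi-Fredholm [C, §XI.6]. Every point of $\Sigma$ is such a point. The rest of the spectrum consists of isolated eigenvalues with finite-rank Riesz projections. So the essential spectrum is $\Sigma$, under any of the usual definitions. ∎

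## 6. Proof of (D)

Quasi-periodic sequences are almost periodic, and the last two conditions in (D) are equivalent by (B). Two implications remain.

**Almost periodicity excludes eigenvalues.** For large $z$ we have
$$F_n(z)/y=\sum_{k\ge0}(H^k)_{n,n}\,z^{-k-1},$$
uniformly in $n$. A closed path in $\mathbb Z$ crosses each edge an even number of times. So $(H^k)_{n,n}$ is a fixed polynomial in finitely many of the $a_{n+l}^2$ and $b_{n+l}$.

Thus $n\mapsto F_n(z)$ is almost periodic for large $z$, and by interpolation for all $z$. At an eigenvalue $\lambda$, (13) would make $F_n(\lambda)=v_n^2$ a nonzero almost periodic sequence tending to zero. This is impossible.

**If $r\le d$ everywhere, then $(a^2,b)$ is quasi-periodic.** In this case all zeros of $R$ lie in $\Sigma$. On the universal cover of $X$, the function $\mathcal E=\exp\int_E\omega$ is meromorphic and satisfies $|\mathcal E|=e^u$. Deck transformations multiply it by unimodular constants. Let $\alpha$ be the finite vector of unimodular numbers consisting of

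- the multipliers of a finite set of generators of the deck group, and
- the value of $\mathcal E$ at one chosen lift of each zero of $y$.

We claim that for any sequences of integers $m_k,n_k$,
$$\alpha^{n_k-m_k}\to(1,\dots,1)\quad\Longrightarrow\quad a_{n_k}^2-a_{m_k}^2\to0\ \text{ and }\ b_{n_k}-b_{m_k}\to0.\tag{18}$$
Given (18), the map $\alpha^n\mapsto(a_n^2,b_n)$ is well defined and uniformly continuous. It extends continuously to the closure of $\{\alpha^n\}$, and then to the whole torus by Tietze's theorem. This is quasi-periodicity.

To prove (18), it suffices to show that every subsequence has a further subsequence along which the conclusion holds. Put $N_k=n_k-m_k$ and
$$\Theta_k^{ij}=\mathcal E^{N_k}\,\Psi_{m_k+i,\,n_k+j}\qquad(i,j\in\{0,1\}).$$
By (11), $|\Theta_k^{ij}|\le C\langle z\rangle^{p+|i-j|}$. By Montel's theorem we may assume that these functions converge locally uniformly over $X^\circ$. Their multipliers tend to 1, so the limits $\Theta^{ij}$ are single-valued on $X^\circ$.

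We may also assume that $a_n,b_n,F_n,F_{n+1},K_n$ converge along $n=m_k$ and along $n=n_k$. Denote the limits of $a_n,b_n,F_n,\phi_n$ along $m_k$ by $\hat a,\hat b,\hat F,\hat\phi$, and along $n_k$ by $\check a,\check b,\check F,\check\phi$. Here $\hat a\check a\ne0$, and $\hat\phi,\check\phi$ are given by (5) with the limiting data. By (3) and (6),
$$|\Theta^{00}(\Theta^{00})^*|=|\hat F\check F|\not\equiv0,\qquad \Theta^{01}=\Theta^{00}\check\phi,\qquad\Theta^{10}=\Theta^{00}\hat\phi^*,\qquad\Theta^{11}=\Theta^{00}\hat\phi^*\check\phi .\tag{19}$$

The function $S^{ij}=((\Theta^{ij})^*-\Theta^{ij})/y$ is $*$-invariant, so it is a function of $z$. We show that it is entire. Let $R(\lambda)=0$. Lift $P(t)$ and $P(t)^*$ through the chosen lifts of $P(0)$ and $P(0)^*$. Along these lifts, $\mathcal E$ equals $\epsilon_1e^{\Omega}$ and $\epsilon_2e^{-\Omega}$, where $\epsilon_1,\epsilon_2$ are entries of $\alpha$. With $\Psi=\Psi_{m_k+i,n_k+j}$, the inequality $r\le d$ gives
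$$\epsilon_2^{-N_k}\Theta_k^{ij}(P(t)^*)-\epsilon_1^{-N_k}\Theta_k^{ij}(P(t))=e^{-N_k\Omega}\Psi^*-e^{N_k\Omega}\Psi\equiv\Psi^*-\Psi\equiv0\pmod{t^r}.$$
Letting $k\to\infty$, we see that $(\Theta^{ij})^*-\Theta^{ij}$ is divisible by $t^r$. So $S^{ij}$ has no pole at $\lambda$.

Since $S^{ij}=O(|z|^{|i-j|-1})$ at infinity, $S^{00}=S^{11}=0$, and $S^{01},S^{10}$ are constants. In particular $\Theta^{00}$ and $\Theta^{11}$ are $*$-invariant. By (5) and (19),
$$S^{01}=\frac{\Theta^{00}}{\check a\check F},\qquad S^{10}=-\frac{\Theta^{00}}{\hat a\hat F}.$$
So the monic polynomials $\hat F$ and $\check F$ are proportional, hence equal. By (7), $\hat b=\check b$.

Finally, $\hat\phi^*\check\phi=\Theta^{11}/\Theta^{00}$ is $*$-invariant. By (5), its values at $\infty_+$ and $\infty_-$ are $\check a/\hat a$ and $\hat a/\check a$. Hence $\hat a^2=\check a^2$, which proves (18). ∎

## 7. Proof of (E)

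The implication 1 ⇒ 2 follows from the spectral theorem.

**2 ⇒ 3.** For $\lambda\notin\Sigma$, (C) gives $r\le2$, and $d=0$. For $\lambda\in\Sigma$, let $z\to\lambda$ along a ray not tangent to any arc of $\Sigma$. Then $\operatorname{dist}(z,\sigma(H))\asymp|z-\lambda|$. The first term in (C) gives $r\le2$. Since $d\ge1$ and $r\equiv d\pmod2$, we get $r\le d$, so $s=0$. By (8), $\gamma(z)\le C|z-\lambda|^{d/2}$. The second term in (C) now gives $r+d\le2$.

**3 ⇒ 1.** At each point of $\Sigma$ the pair $(r,d)$ is $(1,1)$ or $(0,2)$. So $QT$ has no zeros on $\Sigma$, and the eigenvalues are the zeros of $R$ outside $\Sigma$, all of which are double. The differential $\omega$ has no zeros on $\Gamma=\{u=0\}\subset X$. Thus $\Gamma$ is a compact analytic 1-manifold bounding $X_+$. Orient $\Gamma$ with $X_+$ on its right. Then $d\mu=\omega/(2\pi\mathrm i)=|\omega|/2\pi$ is a positive $*$-invariant measure on $\Gamma$.

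*Step 1: completeness.* For $n\ge m$, apply the residue theorem on $X_+$ to
$$\Psi_{m,n}\,\frac{dz}{y}=\frac{\Psi_{m,n}}{QT}\,\omega .$$
By (4), the residue at $\infty_+$ is $-\delta_{m,n}$. By (13), the residue over an eigenvalue $\lambda$ is $c_\lambda v_m^\lambda v_n^\lambda$, where $v^\lambda$ is the eigenvector and $c_\lambda$ is a constant. Hence
$$\delta_{m,n}=\int_\Gamma\frac{\Psi_{m,n}}{QT}\,d\mu+\sum_{\lambda\in\sigma_p(H)}c_\lambda v_m^\lambda v_n^\lambda.\tag{20}$$
Applying $*$ shows that (20) also holds for $n<m$.

*Step 2: a Bessel inequality.* For $i\in\{0,1\}$ and finitely supported $x$, we claim that
$$\int_\Gamma\Big|\sum_nx_n\Psi_{i,n}\Big|^2d\mu=\int_\Gamma\Big|\sum_nx_n\Psi_{n,i}\Big|^2d\mu\le C\|x\|^2.\tag{21}$$
The equality follows by applying $*$.

Near $P_0\in\Gamma$, the function $\zeta=\int_{P_0}^P\omega$ is a coordinate on a disc $|\zeta|\le2\delta$ with $\delta<\pi$. In it, $\Gamma$ is given by $\zeta=\mathrm i\kappa$ with $\kappa$ real, and $d\mu=d\kappa/2\pi$. By (11) and Cauchy's estimates,
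$$\Psi_{i,n}=e^{-n\zeta}\sum_{l\ge0}\beta_{n,l}\zeta^l,\qquad|\beta_{n,l}|\le C(2\delta)^{-l}.$$
By Parseval's identity, the $L^2(\mu)$ norm of $\sum_nx_n\Psi_{i,n}$ over $|\kappa|\le\delta$ is at most
$$\sum_l\delta^l\Big(\sum_n|x_n\beta_{n,l}|^2\Big)^{1/2}\le2C\|x\|.$$
Finitely many such arcs cover $\Gamma$, which proves (21).

*Step 3: the transform.* At each $P\in\Gamma$, some $\Psi_{i,j}(P)$ with $i,j\in\{0,1\}$ is nonzero. If $y(P)\neq0$, this follows from (14). If $y(P)=0$, it follows from (13), since $v_0$ and $v_1$ cannot both vanish. By compactness we can choose $i,j$ as measurable functions of $P$ so that $|\Psi_{i,j}(P)|\ge c$. On $\Gamma$ put
$$e_n=\Psi_{i,n},\qquad\tilde e_n=\frac{\Psi_{n,j}}{\Psi_{i,j}\,QT}.$$
Extend $\mu$ to $\Gamma\sqcup\sigma_p(H)$ by counting measure, and put $e_n(\lambda)=v_n^\lambda$ and $\tilde e_n(\lambda)=c_\lambda v_n^\lambda$. By (3), formula (20) becomes $\int\tilde e_me_n\,d\mu=\delta_{m,n}$.

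By (21), the maps $Ux=\sum x_ne_n$ and $\tilde Ux=\sum x_n\tilde e_n$ extend to bounded operators from $\ell^2$ to $L^2(\mu)$. Moreover,
$$\|x\|^2=\int(\tilde U\bar x)(Ux)\,d\mu\le C\|x\|\,\|Ux\|.$$
So $U$ is injective with closed range. Since $Le=ze$ and the matrix of $L$ is symmetric, $UHx=z\,Ux$.

*Step 4: surjectivity.* Suppose $\eta\in L^2(\mu)$ and $\int\eta\,Ux\,d\mu=0$ for all $x$. Taking $x=H^k\delta_n$ gives $\int z^ke_n\eta\,d\mu=0$ for all $k\ge0$ and all $n$.

By Lavrentiev's theorem, polynomials in $z$ are dense in the continuous functions on any compact plane set with empty interior and connected complement. The set $\sigma(H)$ has these properties. So $\int\varphi(z)e_n\eta\,d\mu=0$ for all $\varphi\in C(\sigma(H))$. Hence $\eta=0$ on $\sigma_p(H)$, and
$$\eta(P)\,e(P)+\eta(P^*)\,e(P^*)=0\quad\text{for almost every }P\in\Gamma .$$
Where $F_0y\ne0$, (3) shows that $e(P)$ and $e(P^*)$ are nonzero multiples of the independent solutions $\Psi_{0,\cdot}(P)$ and $\Psi_{0,\cdot}(P^*)$. So $\eta=0$.

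Thus $U$ is an isomorphism that intertwines $H$ with multiplication by $z$. Outside a finite set, $z:\Gamma\to\Sigma$ is two-to-one and $\mu$ is locally equivalent to arc length. This gives the stated model. ∎

## 8. Examples

**Example 1.** This is a standard Darboux transform of the free operator; compare [T]. Let $\tau$ be a nowhere vanishing solution of $\tau_{n+1}+\tau_{n-1}=\lambda\tau_n$ for which the constant $D=\tau_{n-1}\tau_{n+1}-\tau_n^2$ is nonzero. Direct substitution shows that (1) and (2) hold with
$$a_n^2=\frac{\tau_{n-1}\tau_{n+1}}{\tau_n^2},\qquad b_n=\frac D{\tau_{n-1}\tau_n},$$
$$F_n=z-\lambda+b_n,\qquad K_n=z(z-\lambda)+\frac{2D}{\tau_n^2},\qquad R=(z-\lambda)^2(z^2-4).$$
The curve is singular and $\Sigma=[-2,2]$. In the first three cases below, $\tau_n=k^n+\beta k^{-n}$ and $\lambda=k+k^{-1}$, with $\beta\ne0$ and $k\ne0,\pm1$.

- If $|k|\ne1$, then $(r,d)=(2,0)$ at $\lambda$. So $\lambda$ is a simple isolated eigenvalue, and $H$ is similar to a normal operator.
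- If $|k|=1$ and $|\beta|\ne1$, then $(r,d)=(2,2)$. The pair $(a^2,b)$ is quasi-periodic and there are no eigenvalues. Near $\lambda$, $\|(z-H)^{-1}\|\asymp|z-\lambda|^{-1}|\operatorname{Im}z|^{-1}$.
- If $|k|=|\beta|=1$ and $k$ is not a root of unity, then $b$ is unbounded and the spectrum is $\mathbb C$.
- If $\lambda=2$ and $\tau_n=n+\beta$ with $\beta\notin\mathbb Z$, then $(r,d)=(3,1)$. The endpoint $2$ is an eigenvalue, with $|v_n|\asymp1/|n|$.

**Example 2.** Let $a_n=1$, and let $b$ have period 3, with values the three roots of $x^3+3x+2$. Then (1) and (2) hold with
$$F_n=(z-b_{n+1})(z-b_{n+2})-1,\qquad K_n=z^3+2+2(z-b_{n+2}),\qquad R=z^3(z^3+4).$$
The spectrum is the three-armed star $\{z:z^3\in[-4,0]\}$, and $(r,d)=(3,3)$ at the origin. The curve has a cusp there, exactly as in the last case of Example 1, but now there is no eigenvalue. So the type of a singularity does not by itself decide whether it produces an eigenvalue; the number of arcs $d$ is needed as well.
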